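# The Exact Threshold for Utility and Privacy in Personalized Social Recommendations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A recommendation computed from a social graph can reveal that graph's links. Machanavajjhala, Korolova and Das Sarma showed that, on a graph with $n$ nodes and maximum degree $\alpha\log n$, constant accuracy under $\epsilon$-differential privacy requires $\epsilon\ge(1/4-o(1))/\alpha$. We show that the optimal constant is $1/3$. More generally, when the utility is concentrated on $\beta=o(n)$ nodes, we find the asymptotic threshold for $\epsilon$ at every maximum degree $d\ge3$. For $d=o(n)$ it is $\log(n/\beta)/(3d)$. For $d\le n^{1/5}$ we determine the optimal accuracy itself, up to $o(1)$, on almost every $d$-regular graph. The general lower bound assumes nothing about the algorithm except privacy. If accuracy is instead averaged over a random graph of mean degree $\alpha\log n$, with $\alpha\ge1$, the threshold is $\Theta(1/\sqrt\alpha)$.

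## 1. INTRODUCTION

Social networks suggest people and products by examining links that their users may regard as confidential. Machanavajjhala, Korolova and Das Sarma [14, 15] asked how good such a suggestion can be if each link is protected by differential privacy. Their general theorem concerns monotonic algorithms, and utility functions that ignore node names and are concentrated on few nodes. It says that on a graph of maximum degree $d=\alpha\log n$, constant accuracy requires

$$\epsilon\ \ge\ \frac1\alpha\Big(\frac14-o(1)\Big).\tag{1}$$

The constant comes from exchanging a good node with a bad one, which takes up to $4d$ edge changes. In this paper we ask what the true cost of privacy is. On sparse graphs, the answer is that a recommendation can differ from a uniformly random one by as much as $3d$ edge changes allow, and no more.

**Our Contributions and Overview.**

- We raise the constant in (1) to $1/3$ and remove the monotonicity assumption. We also give a form of the bound that remains useful when the graph has hubs. (Section 4)
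- For monotonic algorithms and path-based utilities, we obtain the constant $1$ without requiring the path weight to be small. (Section 5)
- We construct matching algorithms. They attain our accuracy bound on almost every $d$-regular graph for $3\le d\le n^{1/5}$, and our threshold for all $3\le d\le n-1$. The constant $1/3$ is optimal for monotonic algorithms too. (Section 6)
- These algorithms are designed for one given graph. We show that being accurate on a random graph raises the threshold from order $1/\alpha$ to order $1/\sqrt\alpha$. (Section 7)
- We find the optimal constant under $(\epsilon,\delta)$-differential privacy with polynomially small $\delta$. (Section 8)

## 2. RELATED WORK

The bound (1) appears in [14] and, with the same constant, in the published version [15]. We know of no later improvement. Subsequent work gives private algorithms for particular tasks, including link prediction [4] and personalized PageRank [7].

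Our lower bound combines the node exchange of [14] with a packing argument in the style of Hardt and Talwar [11]. Exchanging or deleting nodes is also used in recent lower bounds for other private graph problems [13, 20]. The iterated privacy constraint that describes our optimal accuracy is known from group privacy [5] and from optimal binary mechanisms [19].

Our algorithms score an output by the distance to an input on which it is good, as the inverse sensitivity mechanism does [1]. Normalizing such scores by the exponential mechanism [17], or applying the extension theorem of Borgs et al. [3], can double $\epsilon$. We avoid this by raising small probabilities to a common floor. A related clipping is used for locally private sampling in [18].

We also need graphs that are far from their own relabelings. This subject goes back to Erdős and Rényi [8], and our union bounds over permutations follow the approach of [9, 10, 12]. For small degrees we use a theorem of Bollobás [2].

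## 3. MODEL

We follow [14]. Logarithms are natural, and "whp" means with probability $1-o(1)$ as $n\to\infty$.

### 3.1 Social Recommendation Algorithm

Fix a set $V$ of $n$ nodes and a target $r\in V$. The candidates are $W=V\setminus\{r\}$, and $N=n-1$. We identify a graph with its edge set, so the distance between two graphs is $|G\triangle H|$. A node $v$ has neighborhood $\Gamma(v)$ and degree $d_v$. All permutations $\pi$ of $V$ are understood to fix $r$, and $\pi G$ is called a *copy* of $G$.

An algorithm assigns to each graph $G$ a probability vector $p^G$ on $W$. A utility function assigns a nonnegative vector $u^G$, with largest entry $u^G_{\max}$. We omit $G$ when it is clear.

DEFINITION 1 (ACCURACY). *If $u^G\ne0$, the accuracy of an algorithm on $G$ is*
$$\operatorname{acc}(G)=\min_\pi\ \sum_{i\in W}p_i^{\pi G}\,u_i^{\pi G}/u_{\max}^{\pi G}.$$

In [14] the minimum is taken over all inputs, so an upper bound on $\operatorname{acc}(G)$ also bounds accuracy in that sense.

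An algorithm is *monotonic* if $u_i\ge u_j$ always implies $p_i\ge p_j$. It is *anonymous* if $p^{\pi G}_{\pi i}=p^G_i$ for all $G,\pi,i$.

### 3.2 Axioms on Utility Functions

AXIOM 1 (EXCHANGEABILITY). *$u^{\pi G}_{\pi i}=u^G_i$ for all $G,\pi,i$.*

AXIOM 2 (CONCENTRATION). *Some $\beta$ nodes hold a constant fraction of the total utility.*

Every utility function below is exchangeable. We measure concentration by the *spread* $\kappa=\sum_iu_i/u_{\max}$. Axiom 2 gives $\kappa=O(\beta)$.

### 3.3 Differential privacy

DEFINITION 2 [6]. *An algorithm is $\epsilon$-private if $p^G(S)\le e^\epsilon p^{H}(S)$ for all $S\subseteq W$ whenever $|G\triangle H|=1$.*

Applying this to $S$ and to its complement gives $p^G(S)\le T(p^H(S))$, where
$$T(s)=\min\{e^\epsilon s,\ 1-e^{-\epsilon}(1-s)\}.$$
The map $T$ is an increasing concave bijection of $[0,1]$ with slopes $e^{\pm\epsilon}$. Write $T^j$ for its iterates, $j\in\mathbb Z$, and put $\lambda=e^{j\epsilon}s$. Then

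$$T^j(s)=\lambda\ \text{ if }\max\{s,\lambda\}\le\tfrac12,\qquad \frac{\lambda}{1+\lambda}\le T^j(s)\le\lambda\ \text{ if }j\ge0.\tag{2}$$

The lower bound holds because $T$ multiplies the odds $s/(1-s)$ by at least $e^\epsilon$.

## 4. GENERAL LOWER BOUND

We first sketch the argument. Full proofs are in the Appendix.

Averaging over relabelings lets us assume that the algorithm is anonymous. Let $x$ be a good node, and let $G_x$ be $G$ with the edges at $x$ deleted. Starting from $G_x$, any other candidate $v$ can take over the role of $x$. We delete the edges of $v$, give them to $x$, and join $v$ to the former neighbors of $x$. This takes at most $3d$ changes. On input $G_x$, therefore, each of the $N$ candidates has probability at least $e^{-3d\epsilon}p^G_x$. Hence $p_x^G\le e^{3d\epsilon}/N$.

To state the precise result, define
$$\Psi(k)=T^d\big(\min\{1,\,ke^{2d\epsilon}/N\}\big),\qquad \tau(d)=\min\Big\{3d-\frac{2d(d-1)}N,\ N\Big\}.$$
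For a utility vector $u$, put
$$S_s=\{i:u_i>s\,u_{\max}\},\qquad A(u)=\int_0^1\Psi(|S_s|)\,ds .$$

THEOREM 1. *Let $G$ have maximum degree at most $d\le N$, and let $u=u^G\neq0$ have spread $\kappa$. Every $\epsilon$-private algorithm satisfies:*

*(a) $\operatorname{acc}(G)\le A(u)\le\Psi(\kappa)$;*

*(b) $\operatorname{acc}(G)\le\kappa\,e^{\epsilon\tau(d)}/N$;*

*(c) $\operatorname{acc}(G)\le\sum_{x\in W}(u_x/u_{\max})\,e^{\epsilon d_x}\Big/\sum_{v\in W}e^{-2\epsilon d_v}$.*

COROLLARY 1. *Under Axioms 1 and 2, constant accuracy requires $\epsilon\ge(\log(n/\beta)-O(1))/\tau(d)$. For $d=\alpha\log n$ and $\beta=n^{o(1)}$, this gives*
$$\epsilon\ \ge\ \frac1\alpha\Big(\frac13-o(1)\Big).$$

The derivation of (1) in [14] also needs $\beta=n^{o(1)}$, since it discards a term $\log\beta$. Theorem 4 will show that our dependence on $\beta$ is correct.

Part (c) does not involve the maximum degree. Its denominator is at least $Ne^{-2\epsilon\bar d}$, where $\bar d$ is the average degree of a candidate. Hubs of zero utility therefore enter only through that average.

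## 5. LOWER BOUNDS FOR SPECIFIC UTILITY FUNCTIONS

Common neighbors, weighted paths and PageRank rooted at $r$ all give an isolated candidate zero utility. For monotonic algorithms this property alone yields a stronger bound.

THEOREM 2. *If isolated candidates always have utility zero, every monotonic $\epsilon$-private algorithm has $\operatorname{acc}(G)\le\kappa e^{d\epsilon}/N$ on graphs of maximum degree $d$.*

PROOF. In $G_x$ the node $x$ has minimum utility, so its probability is at most $1/N$. Hence $p^G_x\le e^{d\epsilon}/N$ for every $x$. □

For $\kappa=n^{o(1)}$ and $d=\alpha\log n$, constant accuracy thus requires $\epsilon\ge(1-o(1))/\alpha$. The bound of [14] for weighted paths uses the target's degree in place of $d$, but it needs a path weight of $o(1/d)$. Theorem 2 allows every weight for which the score is defined.

## 6. OPTIMAL PRIVACY-PRESERVING RECOMMENDATION ALGORITHMS

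Given $G$, we weight each candidate by how close the input is to a copy of $G$ in which that candidate is good. Two things must be shown: that weights can be turned into probabilities without increasing $\epsilon$, and that the total weight is never too large.

### 6.1 Floor mechanism

Call nonnegative weights $w_y(H)$ *smooth* if $w_{\pi y}(\pi H)=w_y(H)$ always, and $w_y(H')\le e^\epsilon w_y(H)$ whenever $|H\triangle H'|=1$.

DEFINITION 3. **Floor mechanism:** *Given smooth weights and $0<\gamma<1$, recommend $y$ with probability $\max\{(1-\gamma)w_y(H),f(H)\}$, where $f(H)$ makes the probabilities sum to one.*

LEMMA 1. *Suppose that every $H$ has a set $S\subseteq W$ of weight $m=\sum_{y\in S}w_y(H)\le1$ such that*

*(i) $1-\sum_{y\in S}w_y(H')\le e^\epsilon(1-m)$ whenever $|H\triangle H'|=1$, and*

*(ii) $\sum_{y\notin S}\big(w_y(H)-\frac{1-m}N\big)_+\le\gamma^2/6$.*

*Then the floor mechanism is well defined, anonymous and $\epsilon$-private. Moreover, $f(H)\ge(1-\gamma)\frac{1-m}N+\frac\gamma{2N}$.*

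### 6.2 Separated graphs

For a graph $G$ and a nonempty set $S\subseteq W$, let
$$\Delta=\min_{\pi\ne\mathrm{id}}|G\triangle\pi G|,\qquad L_y(H)=\min\{|H\triangle\pi G|:y\in\pi S\}.$$

DEFINITION 4. *Let $1\le\rho\le R$ be integers. Consider a graph $H$ such that $t=|H\triangle G|$ is the least distance from $H$ to a copy of $G$. A node $y\in W\setminus S$ is exceptional for $H$ if $L_y(H)<R$, or if $t<\rho$ and $L_y(H)<R+\rho$. The pair $(G,S)$ is $(R,\rho,\xi)$-separated if $\Delta\ge2\rho$ and every such $H$ has at most $\xi$ exceptional nodes.*

LEMMA 2. *Fix $C\ge1$ and $0<\gamma<1$. Let $(G,S)$ be $(R,\rho,\xi)$-separated, with $S=\{x_1,\dots,x_K\}$. Suppose that*
$$Ke^{\epsilon R}\le CN,\qquad\epsilon\rho\to\infty,\qquad\xi e^{\epsilon(R-\Delta/2)}=o(N).\tag{3}$$
*Then, for large $n$, some anonymous $\epsilon$-private algorithm satisfies*
$$p^G(\{x_1,\dots,x_k\})\ge(1-\gamma)\,T^R(k/N)\quad\text{for all }k\le K.$$
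*On every input, all but at most $K+\xi$ candidates receive the minimum probability.*

The next lemma says that on random graphs the rewiring behind Theorem 1 cannot be shortened, except for a few nodes.

LEMMA 3. *Each of the following holds whp, simultaneously for all nonempty $S\subseteq W$.*

*(a) If $G$ is a uniformly random $d$-regular graph and $600\le d\le n^{1/5}$, then $\Delta\ge3.8d$ and $(G,S)$ is $(3d,\lfloor0.4d\rfloor,7d^3)$-separated.*

*(b) If instead $3\le d<600$, then $(G,S)$ is $(3d,1,O(|S|+\log n))$-separated.*

*(c) Let $n^{1/5}<d\le N$ and $\tau=\tau(d)$, and fix $0<\eta<1/40$. For a suitable $q$, the graph $G\sim G(n,q)$ has maximum degree at most $d$, and $(G,S)$ is $(\lfloor(1-3\eta)\tau\rfloor,\lfloor\eta\tau\rfloor,O_\eta(1))$-separated.*

### 6.3 Algorithms vs the lower bound

Theorem 1(a) turns out to give the optimal accuracy for every concentrated utility function.

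THEOREM 3. *Let $3\le d\le n^{1/5}$ with $dn$ even. Whp, a uniformly random $d$-regular graph $G$ has the following property. For every $\epsilon=\epsilon(n)>0$ and every utility function with spread $o(n)$ on $G$, the best accuracy of an $\epsilon$-private algorithm on $G$ is $A(u^G)-o(1)$.*

Theorem 1(b) gives the threshold over the whole range of degrees.

THEOREM 4. *Let $3\le d\le N$ and $1\le\beta=o(n)$ be integers, fix $\zeta>0$, and put*
$$\epsilon^*=\frac{\log(N/\beta)}{\tau(d)}.$$
*Consider the best accuracy of an $\epsilon$-private algorithm, over all graphs of maximum degree at most $d$ and all utility functions of spread at most $\beta$. It tends to $0$ if $\epsilon\le(1-\zeta)\epsilon^*$, and to $1$ if $\epsilon\ge(1+\zeta)\epsilon^*$.*

Monotonicity does not improve the constant $1/3$.

THEOREM 5. *Fix $\alpha>0$, $\epsilon>1/(3\alpha)$ and $a<1$. For large $n$ there are a graph $G$ of maximum degree $\lfloor\alpha\log n\rfloor$, a utility function, and a monotonic $\epsilon$-private algorithm with $\operatorname{acc}(G)\ge a$. The algorithm depends only on the utility vector. On every graph, at most $O(\log^3n)$ nodes have nonzero utility.*

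**Worst-case accuracy.** The utility constructed for Theorem 4 vanishes outside the copies of one graph. Its algorithm is therefore accurate on every input where accuracy is defined, so Theorem 4 also holds for worst-case accuracy.

If one demands both monotonicity and accuracy on every input, the degree drops out of the problem. The axioms with $\beta=o(n)$ force the utility to vanish on the empty graph, and a monotonic algorithm is uniform wherever the utility vanishes. On an edge-minimal graph with nonzero utility, the accuracy is then at most $\kappa e^\epsilon/N$.

## 7. UTILITY ACHIEVABLE ON A RANDOM GRAPH

Average-case accuracy is raised as a question in [15]. Suppose the algorithm is fixed first and $G\sim G(n,q)$ is drawn afterwards, with $0<q<1$. Let $1\le\beta<N$. Define the *score* to be $\sum_ip_iu_i/u_{\max}$ when $u^G\ne0$ has spread at most $\beta$, and zero otherwise.

THEOREM 6. *Every $\epsilon$-private algorithm has expected score at most*
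$$\frac{\log2+4qn\,\epsilon\sinh\epsilon}{\log(N/\beta)}.$$
*Conversely, let $qn=\alpha\log n$ with $\alpha$ fixed. For some utility function and some $\beta=n^{o(1)}$, a $\sqrt{2/\alpha}$-private algorithm has expected score $1-o(1)$.*

For $\alpha\ge1$ and $\beta=n^{o(1)}$, a constant expected score thus requires $\epsilon=\Omega(1/\sqrt\alpha)$, and this order cannot be improved.

## 8. EXTENSIONS AND FUTURE WORK

### 8.1 Approximate differential privacy

An algorithm is $(\epsilon,\delta)$-private if Definition 2 holds with $\delta$ added to the right-hand side.

THEOREM 7. *Fix $\alpha,\theta>0$, and let $d=\lfloor\alpha\log n\rfloor$ and $\delta=n^{-\theta}$. For maximum degree $d$ and spread $n^{o(1)}$, constant accuracy under $(\epsilon,\delta)$-privacy requires*
$$\epsilon\ge\frac{\min\{1,\theta\}-o(1)}{3\alpha}.$$
*For every fixed $\epsilon>\min\{1,\theta\}/(3\alpha)$, constant accuracy is attained for some such graph and utility function.*

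### 8.2 Future Work

The algorithms of Section 6 search over relabelings of a fixed graph. They show that the lower bound is optimal, but we do not claim that they are efficient. We have not determined the threshold for $d\le2$, the exact accuracy near the threshold for $d>n^{1/5}$, or the optimal constant in Theorem 6.

# APPENDIX

**Proof of Theorem 1**

Replace $p_i^G$ by the average of $p^{\pi G}_{\pi i}$ over all $\pi$. The new algorithm is anonymous and $\epsilon$-private, and by exchangeability its accuracy is no smaller. So assume anonymity.

For $x,v\in W$, let $\sigma$ exchange $x$ and $v$. Both $G_v$ and $\sigma(G_x)$ have $v$ isolated, and they agree on pairs avoiding $x$ and $v$. The neighborhoods of $x$ in the two graphs are $\Gamma(x)\setminus\{v\}$ and $\Gamma(v)\setminus\{x\}$. Hence
$$|G_v\triangle\sigma(G_x)|\le|\Gamma(x)\triangle\Gamma(v)|\le2d,\qquad p_x^{\sigma(G_x)}=p_v^{G_x}.\tag{4}$$

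(a) By (4), $p_x^{G_v}\le e^{2d\epsilon}p_v^{G_x}$. Summing over $v\in W$ and $x\in S$ shows that some $v$ has $p^{G_v}(S)\le|S|e^{2d\epsilon}/N$. Since $|G\triangle G_v|\le d$, we get $p^G(S)\le\Psi(|S|)$ for every $S$. Therefore
$$\operatorname{acc}(G)=\int_0^1p^G(S_s)\,ds\le A(u).$$
Finally $A(u)\le\Psi(\kappa)$, because $\Psi$ is concave and $\int_0^1|S_s|\,ds=\kappa$.

(c) Put $c_v=|G\triangle\sigma(G_x)|$. By (4),
$$c_v\le d_v+|\Gamma(x)\triangle\Gamma(v)|=d_x+2|\Gamma(v)\setminus\Gamma(x)|\le d_x+2d_v .$$
Privacy gives $e^{-\epsilon c_v}p_x^G\le p_v^{G_x}$. Summing over $v$,
$$p_x^G\sum_{v\in W}e^{-\epsilon c_v}\le1,\tag{5}$$
which implies (c).

(b) Suppose $d\le N/2$. Since $\sum_v|\Gamma(v)\setminus\Gamma(x)|\le(n-d_x)d$, the mean of $c_v$ is at most
$$d_x+\frac{2(n-d_x)d}N\le3d-\frac{2d(d-1)}N .$$
Jensen's inequality in (5) gives $p_x^G\le e^{\epsilon(3d-2d(d-1)/N)}/N$.

For arbitrary $d$, obtain $H$ from $G$ by flipping all pairs at $x$. Then $|G\triangle\sigma H|=N$. This is clear for $v=x$. For $v\ne x$, the graphs differ on $xv$, and on exactly one of $xw,vw$ for each other node $w$. So $p_x^G\le e^{\epsilon N}p_v^H$ for all $v$, which gives $p^G_x\le e^{\epsilon N}/N$.

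Since $\tau(d)=N$ for $d\ge N/2$, in all cases $p_x^G\le e^{\epsilon\tau(d)}/N$. □

**Proof of Lemma 1**

We use the elementary inequality
$$c-e^{-\epsilon}b\le e^\epsilon(c-b)\qquad(0\le b\le c/2).\tag{6}$$

Fix $H$. Put $q_y=(1-\gamma)w_y(H)$, $\ell=(1-m)/N$ and $f_0=(1-\gamma)\ell+\gamma/(2N)$. The function
$$\phi(f)=\sum_y\max\{q_y,f\}=Nf+\sum_y(q_y-f)_+$$
is convex, nondecreasing and unbounded. By (ii),
$$\phi(f_0)\le(1-\gamma)(1-m)+\gamma/2+(1-\gamma)m+\gamma^2/6<1.$$
So $\phi(f)=1$ has a unique solution $f$, and $f>f_0$. Uniqueness gives anonymity.

Let $B=\{y:q_y>f\}$. For $y\in B$ we have $w_y-\ell>\gamma/(2N)\ge\gamma\ell/2$, so $w_y\le(3/\gamma)(w_y-\ell)$. Hence (ii) gives $q(B\setminus S)\le\gamma/2$. Now write
$$1-q(B)=(1-\gamma)\big(1-w(S)\big)+q(S\setminus B)+\big(\gamma-q(B\setminus S)\big).$$

Pass to a neighboring graph $H'$, keeping $B$ and $S$ fixed, and mark the new quantities with primes. Each of the three terms grows by a factor of at most $e^\epsilon$. For the first this is (i), for the second it is smoothness, and for the third it is smoothness together with (6). Thus
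$$1-q'(B)\le e^\epsilon(1-q(B))=e^\epsilon(N-|B|)f.$$
It follows that $\phi'(e^\epsilon f)\ge q'(B)+(N-|B|)e^\epsilon f\ge1$, so $f'\le e^\epsilon f$. Therefore $\max\{q_y',f'\}\le e^\epsilon\max\{q_y,f\}$ for every $y$. □

**Proof of Lemma 2**

For integers $t\ge0$ and $1\le k\le K$, define
$$\mu_t(k)=T^{R-t}\Big(\frac kN\Big)-T^{R-t}\Big(\frac{k-1}N\Big),\qquad m_t=\sum_k\mu_t(k)=T^{R-t}\Big(\frac KN\Big).$$
Since $T$ has slopes $e^{\pm\epsilon}$, the ratio $\mu_t(k)/\mu_{t+1}(k)$ lies in $[e^{-\epsilon},e^\epsilon]$. The weights
$$w_y(H)=\max\{\mu_{|H\triangle\pi G|}(k):\ \pi,k\text{ with }\pi x_k=y\}$$
are therefore smooth. By (2) and (3), for large $n$,
$$\mu_t(k)=e^{\epsilon(R-t)}/N\quad\text{and}\quad m_t\le Ce^{-\epsilon\rho}\qquad\text{for all }t\ge\rho.\tag{7}$$

We verify the conditions of Lemma 1. After relabeling, assume that $G$ is a nearest copy to $H$, at distance $t$.

For $\pi\ne\mathrm{id}$,
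$$|H\triangle\pi G|\ge\max\{t,\Delta-t\}\ge\rho+|t-\rho|.$$
By (7), such a $\pi$ contributes at most $e^{-\epsilon|t-\rho|}\mu_\rho(k)\le\mu_t(k)$ to the maximum defining $w_{x_k}(H)$. Hence $w_{x_k}(H)=\mu_t(k)$, and $S$ has weight $m_t$.

At a neighbor of $H$, the identity permutation gives $S$ weight at least $m_{t+1}$. Since $m_t=T(m_{t+1})$, condition (i) follows.

For $y\notin S$ we have $L_y(H)\ge\Delta/2\ge\rho$, so $w_y(H)=e^{\epsilon(R-L_y(H))}/N$. By (3), the exceptional nodes have total weight $o(1)$. Every other $y\notin S$ satisfies
$$Nw_y(H)-(1-m_t)\le Ce^{-\epsilon\rho}=o(1).\tag{8}$$
Indeed, if $t<\rho$ then $Nw_y\le e^{-\epsilon\rho}$. If $t\ge\rho$ then $Nw_y\le1$, and (7) applies. This proves (ii) for large $n$, uniformly in $H$.

The floor mechanism now has $p^G_{x_k}\ge(1-\gamma)\mu_0(k)$, and summing gives the first assertion. By (8) and the bound on $f$ in Lemma 1, every nonexceptional node outside $S$ receives exactly the floor. □

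**Proof of Lemma 3**

Throughout, $G$ is a nearest copy to $H$, at distance $t$, so that
$$|G\triangle\pi G|\le2|H\triangle\pi G|\quad\text{for all }\pi.\tag{9}$$
Let $U$ be the set of endpoints of pairs in $H\triangle G$. If $t\ge R$ there are no exceptional nodes, so assume $t<R$. Distances between nodes are measured in $G$.

We begin with a standard switching estimate (cf. [16]).

CLAIM 1. *If $d\le n/16$ and $|F|\le dn/8$, a random $d$-regular graph contains the edge set $F$ with probability at most $(2d/n)^{|F|}$.*

PROOF. Fix $ab\in F$ and a regular graph containing $F$. Choose an oriented edge $cc'\notin F$ that avoids $\Gamma(a)\cup\Gamma(b)$. There are at least $dn-2|F|-4d^2\ge dn/2$ choices. Replacing $ab,cc'$ by $ac,bc'$ gives a regular graph containing $F\setminus\{ab\}$, and each such graph arises at most $d^2$ times. Induct on $|F|$. □

*Part (a).*

CLAIM 2. *Whp, every $\pi$ that moves $k\ge2$ nodes has $|G\triangle\pi G|\ge1.9d\min\{k,4\}$.*

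PROOF. Suppose that more than $dk/50$ edges $e\in G$ satisfy $e\ne\pi e\in G$. We can then greedily choose $m=\lceil dk/150\rceil\ge4k$ of them so that the $2m$ edges $e,\pi e$ are distinct. Each chosen edge meets a moved node. By Claim 1, the probability of this is at most
$$\binom{kn}m\Big(\frac{2d}n\Big)^{2m}\le\Big(\frac{1800\,d}n\Big)^m\le n^{-2k}.$$
At most $n^k$ permutations move $k$ nodes, so whp it happens for no $\pi$.

At least $\max\{dk/2,\,dk-\binom k2\}$ edges meet moved nodes, and at most $k/2$ of these are fixed by $\pi$. Thus
$$|G\triangle\pi G|\ge2\Big(\max\Big\{\frac{dk}2,\,dk-\binom k2\Big\}-\frac k2-\frac{dk}{50}\Big).$$
This is at least $1.9dk$ for $k\le9$, and at least $9d$ for $k\ge10$. □

In particular $\Delta\ge3.8d$. If $t<\rho$, every $y\notin S$ has $L_y\ge\Delta-t\ge3d+\rho$, so none is exceptional.

Otherwise, note that at most $6d(1+d^2)\le7d^3$ nodes lie within distance two of $U$. Let $y$ be any other node, and suppose that $\pi$ moves $y$ and $|H\triangle\pi G|<3d$. It suffices to derive a contradiction.

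By (9) and Claim 2, $\pi$ moves at most three nodes. Let $v$ be one of them. Claim 2, applied to the transposition of $v$ and $\pi^{-1}v$, shows that $G\triangle\pi G$ contains at least $1.9d-1$ pairs joining $v$ to fixed nodes. If $v\notin U$, these pairs also lie in $H\triangle\pi G$. So at most one moved node is outside $U$, and that node is $y$.

Each $w\in\Gamma(y)$ is therefore fixed, lies outside $U$, and has $y$ as its only moved neighbor. We obtain three disjoint families of $d$ pairs in $H\triangle\pi G$:

- The edges $yw$, for $w\in\Gamma(y)$, lie in $H\setminus\pi G$.
- The edges $\pi(y)w$, for $w\in\Gamma(y)$, lie in $\pi G\setminus H$.
- The $d$ edges of $\pi G$ at $y$ lie outside $H$, because the first family contains all edges of $H$ at $y$.

This contradicts $|H\triangle\pi G|<3d$.

*Part (b).* Whp, $G$ has the following three properties.

1. No two nodes have the same number of nodes at distance $i$ for every $i\le0.6\log_{d-1}n$. This is the theorem of Bollobás [2], which holds for each fixed $d\ge3$ and any constant above $1/2$ in place of $0.6$.
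2. Every set of $k\le n^{0.7}$ nodes spans at most $1.1k$ edges. By Claim 1, the failure probability is at most $\sum_{k\le n^{0.7}}(en/k)^k(edk/n)^{1.1k}=o(1)$.
3. There are at most $\log n$ cycles of length at most $81$. By Claim 1, their expected number is $O(1)$.

CLAIM 3. *We have $\Delta\ge2$. If $|G\triangle\pi G|\le6d$, then $\pi$ moves at most $16$ nodes.*

PROOF. Suppose $v$ is farther than $0.6\log_{d-1}n$ from all endpoints of $G\triangle\pi G$. Its distance counts up to that radius are then the same in $G$ and $\pi G$. So they equal those of $\pi^{-1}v$ in $G$, and $v$ is fixed by property 1. In particular $\pi G=G$ only for the identity, and the even number $\Delta$ is at least $2$.

If $|G\triangle\pi G|\le6d$, it follows that the set $Z$ of moved nodes has size $O(n^{0.6})$. Let $B$ be the set of fixed nodes with at least two neighbors in $Z$. Let $e_1$ count the edges inside $Z$, and $e_2$ those between $Z$ and $B$.

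Every other edge at $Z$ is mapped to a non-edge, so there are at most $3d$ of them. Hence $2e_1+e_2\ge d|Z|-3d$. Property 2 for $Z\cup B$, together with $|B|\le e_2/2$, gives $e_1+0.45e_2\le1.1|Z|$. Thus $(0.45d-1.1)|Z|\le1.35d$, and $|Z|\le16$. □

Only $O(|S|+\log n)$ nodes lie within distance $40$ of $S$, of $U$, or of a cycle of length at most $81$. Let $y$ be any other node. Its ball of radius $40$ induces a tree. We show that $y$ is not exceptional.

Suppose $y\in\pi S$ and $|H\triangle\pi G|\le3d$. Let $Y$ be the set of moved nodes reachable from $y$ by steps of length at most two between moved nodes, and let $k=|Y|$. By (9) and Claim 3, $Y$ lies within distance $30$ of $y$. In particular $\pi^{-1}y\notin Y$, since $\pi^{-1}y\in S$.

Call an edge $vw\in G$ *lone* if $v\in Y$, the node $w$ is fixed, and $v$ is the only moved neighbor of $w$. Let $P$ be the number of lone edges, and $P_y$ the number at $y$.

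The other edges at $Y$ consist of $e_1$ edges inside $Y$, and $e_2$ edges to fixed nodes with at least two neighbors in $Y$. They form a forest on at most $k+e_2/2$ nodes, so $2e_1+e_2\le2k-2$. Also, each non-lone edge at $y$ leads into a different branch of the tree that contains a node of $Y$. Therefore
$$P\ge(d-2)k+2,\qquad P_y\ge d-k+1.$$

Each lone edge $vw$ lies in $H\setminus\pi G$, and its image $\pi(v)w$ lies in $\pi G\setminus H$. Since $y$ has degree $d$ in both graphs, at least $P_y$ edges at $y$ also lie in $\pi G\setminus H$. None of these is the image of a lone edge, because $y$ is moved and $\pi^{-1}y\notin Y$. Hence
$$|H\triangle\pi G|\ge2P+P_y\ge(2d-5)k+d+5\ge3d.$$
If $t=0$, the same count gives $|G\triangle\pi G|=2|\pi G\setminus G|\ge2(P+P_y)\ge4d$, a contradiction. So $L_y\ge3d$ always, and $L_y\ge3d+1$ when $t=0$.

*Part (c).* Take $q=\min\{(1-n^{-1/20})d/N,\,1/2\}$ and $D=qn$. Then $\tau=(3-2q+o(1))D$. By Chernoff bounds, whp all degrees are $(1+o(1))D$ and at most $d$, and any two nodes have $qD+o(D)$ common neighbors. For distinct $v,v'$, the adjacency vectors of $G$ therefore satisfy
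$$\|g_v-g_{v'}\|_1=(2-2q+o(1))D,\quad\langle g_v-q\mathbf 1,g_{v'}-q\mathbf 1\rangle=o(D),\quad\|g_v-q\mathbf 1\|_2^2\le(1+o(1))D.\tag{10}$$

If $\pi$ moves $k$ nodes, it moves at least $k(n-2)/2$ pairs. So there are at least $k(n-2)/6$ disjoint couples $\{e,\pi e\}$ with $e\ne\pi e$. Independently, each contains exactly one edge with probability $2q(1-q)\ge q$, and it then contributes to $G\triangle\pi G$. Hence $|G\triangle\pi G|\ge kD/10$, except with probability $e^{-\Omega(kD)}$.

By a union bound, whp this holds for all $\pi$. In particular $\Delta\ge D/5\ge2\rho$. By (9), every $\pi$ with $|H\triangle\pi G|\le\tau$ moves at most $70$ nodes.

The next claim uses the averaging argument behind the Johnson bound for codes.

CLAIM 4. *For any $h\in\{0,1\}^V$, fewer than $J=\lceil9/\eta^2\rceil$ nodes $y$ satisfy $\|h-g_y\|_1<(1-\eta)D$.*

PROOF. Suppose there are $J$ such nodes, and let $\bar g$ be the mean of their vectors. Then $\|h\|_1\le2D$, and (10) gives $\|\bar g-q\mathbf 1\|_2^2\le D/J+o(D)$. The mean of their distances from $h$ is
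$$(1+o(1))D+(1-2q)\|h\|_1-2\langle h,\bar g-q\mathbf 1\rangle\ge\big(1-\sqrt{8/J}-o(1)\big)D.$$
This exceeds $(1-\eta)D$, a contradiction. □

Let $h_v$ be the adjacency vectors of $H$. Call $v$ *heavy* if $\|h_v-g_v\|_1>\eta D$. There are at most $7/\eta$ heavy nodes. Exclude them, and also every $y$ with $\|h_z-g_y\|_1<(1-\eta)D$ for some heavy $z$. By Claim 4, this excludes $O_\eta(1)$ nodes.

Suppose $\pi$ moves a node $y$ that is not excluded, and $|H\triangle\pi G|\le\tau$. The adjacency vector of any $v$ in $\pi G$ differs from $g_{\pi^{-1}v}$ in at most $70$ places. By (10), $H$ and $\pi G$ therefore differ on at least $(2-2q-\eta-o(1))D$ pairs at $y$.

At $z=\pi y$ they differ on at least $\|h_z-g_y\|_1-70\ge(1-\eta-o(1))D$ pairs. For heavy $z$ this holds by the choice of $y$. For other $z$ it follows from (10) and $q\le1/2$.

Only the pair $yz$ can be counted twice, so
$$|H\triangle\pi G|\ge(3-2q-2\eta-o(1))D\ge(1-2\eta)\tau\ge R+\rho.$$
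Thus only excluded nodes can be exceptional. □

**Proof of Theorem 3**

The upper bound is Theorem 1(a). For the lower bound, let $G$ satisfy Lemma 3(a) or (b). Passing to subsequences, we may assume that $d\epsilon$ is bounded or tends to infinity. If it is bounded, then $A(u)\le\kappa e^{3d\epsilon}/N=o(1)$ and there is nothing to prove.

Otherwise fix $M\ge1$ and $0<\gamma<1$. Suppose first that $e^{3d\epsilon}\le MN$. Put $K=\lceil MNe^{-3d\epsilon}\rceil=o(N)$, so that $M\le Ke^{3d\epsilon}/N\le2M$. List the candidates $x_1,x_2,\dots$ by decreasing utility, and let $S$ consist of the first $K$.

The first two conditions of (3) hold with $R=3d$ and $C=2M$. In case (a), the third holds because
$$\xi e^{\epsilon(R-\Delta/2)}\le7n^{3/5}(MN)^{11/30}=o(N).$$
In case (b) we have $\epsilon\to\infty$, and the same quantity is $O(Ne^{-\epsilon}+N^{1-1/(3d)}\log n)=o(N)$.

Apply Lemma 2. For $k\le K$ we have $ke^{2d\epsilon}/N=o(1)$, so $T^{3d}(k/N)=\Psi(k)$ by (2). For $k\ge K$, the top $k$ nodes receive probability at least $(1-\gamma)M/(M+1)$, again by (2). Every $S_s$ is an initial segment of the list, so
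$$\operatorname{acc}(G)\ge A(u)-\gamma-1/M.$$

If $e^{3d\epsilon}>MN$, run the construction with the smaller privacy parameter that gives equality. Then $K=1$, and the accuracy is at least $1-\gamma-1/M$. Since $M$ and $\gamma$ were arbitrary, the theorem follows. □

If $dn$ is odd, then $dN$ is even. In that case we place the random regular graph on $W$, leave $r$ isolated, and let the algorithm ignore edges at $r$. The preceding proofs apply unchanged. We use this convention below.

**Proof of Theorem 4**

Below the threshold, Theorem 1(b) bounds the accuracy by $(\beta/N)^\zeta=o(1)$.

Above it, take $G$ from Lemma 3 and any set $S$ of $\beta$ candidates. Let $u^{\pi G}$ be the indicator of $\pi S$, and let the utility vanish on all other graphs. This is well defined and exchangeable because $\Delta>0$.

If $d\le n^{1/5}$, Theorem 3 gives accuracy $\Psi(\beta)-o(1)\ge T^{3d}(\beta/N)-o(1)$. This tends to $1$ by (2), since $\beta e^{3d\epsilon}/N\ge(N/\beta)^\zeta$.

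If $d>n^{1/5}$, use Lemma 3(c) with $(1-3\eta)(1+\zeta)>1$. Then $\beta e^{\epsilon R}/N\to\infty$. Fix $M\ge1$, and decrease $\epsilon$ until this ratio equals $M$. We still have $\epsilon R\to\infty$, and hence $\epsilon\rho\to\infty$. Also $\xi e^{\epsilon(R-\Delta/2)}=O(Ne^{-\epsilon\rho})$. So Lemma 2 gives accuracy at least $(1-\gamma)M/(M+1)$, which can be made arbitrarily close to $1$. □

**Proof of Theorem 5**

Assume $a>1/2$, and choose $\gamma,M$ with $(1-\gamma)M/(M+1)\ge a$. For $d=\lfloor\alpha\log n\rfloor$ and large $n$, we have $e^{3d\epsilon}>MN$. The case $K=1$ in the proof of Theorem 3 gives a graph $G$, a node $x$, and an anonymous $\epsilon$-private algorithm with $p^G_x\ge a$.

Define $u_y^H=p_y^H-\min_zp_z^H$. This utility is exchangeable, and by Lemma 2 it has at most $1+7d^3$ nonzero entries on every graph. Moreover
$$p_y^H=u_y^H+\Big(1-\sum_zu_z^H\Big)\Big/N,$$
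so the algorithm is monotonic and depends only on the utility vector. On $G$ the node $x$ has maximum utility, so $\operatorname{acc}(G)\ge a$. □

**Proof of Theorem 6**

We use a Fano-type inequality and a sequential coupling in the style of Marton.

Averaging over relabelings preserves the expected score $a$, so assume anonymity. The algorithm is then uniform on the empty graph, so by privacy all its probabilities are positive. Also $\mathbb E\,p_x^G=1/N$ for each $x$.

Let $X$ be the recommendation, and put $I=\mathbb E\log(Np_X^G)$. Set $s_y=u_y/u_{\max}$ when $u^G\neq0$ has spread at most $\beta$, and $s_y=0$ otherwise. By Jensen's inequality and $(N/\beta)^s\le1+sN/\beta$ for $s\in[0,1]$,
$$a\log\frac N\beta-I=\mathbb E\log\frac{(N/\beta)^{s_X}}{Np_X^G}\le\log\mathbb E\,\frac1N\sum_y(N/\beta)^{s_y}\le\log2.$$

It remains to bound $I$. Fix $x$, and let $P$ be the law of $G$ given $X=x$. It has density $Np_x^G$ with respect to $G(n,q)$, and by symmetry $I=\mathbb E_P\log(Np_x^G)$. Since $\sum_v\log(Np_v^G)\le0$, some $v$ has $\mathbb E_P\log(Np_v^G)\le0$. Let $\sigma$ exchange $x$ and $v$. Then
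$$I\le\mathbb E_P\big[\log p_x^G-\log p_x^{\sigma G}\big]\le\epsilon\,\mathbb E|G\triangle G'|$$
for every coupling of $G\sim P$ with $G'\sim\sigma P$.

The pairs fixed by $\sigma$ have the same joint law under $P$ and $\sigma P$, so couple them identically. Reveal the remaining pairs, fewer than $2n$, one at a time.

Under either law, privacy puts the odds of an edge, given all other pairs, within a factor $e^{\pm\epsilon}$ of $q/(1-q)$. Its probability given any set of other pairs thus lies in $[e^{-\epsilon}q,e^\epsilon q]$. Each step can therefore be coupled to disagree with probability at most $2q\sinh\epsilon$. Hence $I\le4qn\,\epsilon\sinh\epsilon$, which proves the bound.

For the converse, let $\epsilon=\sqrt{2/\alpha}$ and take $p_y\propto e^{\epsilon d_y}$. Adding an edge multiplies each weight, and hence their sum, by a factor in $[1,e^\epsilon]$. So this algorithm is $\epsilon$-private.

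Let $h(s)=s\log s-s+1$, and let $s^*>1$ solve $\alpha h(s^*)=1$. Since $h(e^\epsilon)>\epsilon^2/2$, we have $e^\epsilon>s^*$. Thus $g(s)=1-\alpha h(s)+\epsilon\alpha s$ is strictly increasing on $[1,s^*]$.

For fixed $s\ge1$, a binomial variable with $(1-o(1))n$ trials and success probability $q$ reaches $s\alpha\log n$ with probability $n^{-\alpha h(s)+o(1)}$. Apply this to the numbers of edges from $\lfloor n/\log n\rfloor$ fixed candidates to the remaining nodes. These numbers are independent, so whp some candidate has degree at least $(s^*-o(1))\alpha\log n$. Its weight is at least $n^{g(s^*)-o(1)}$.

Now fix $1<s<s^*$. By Markov's inequality, whp at most $n^{1-\alpha h(s)+o(1)}$ nodes have degree at least $s\alpha\log n$. Applying the same bound on a fine grid in $[1,s]$ shows that the nodes of smaller degree have total weight at most $n^{g(s)+o(1)}$. They are therefore recommended with probability $o(1)$.

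Let $s\to s^*$ sufficiently slowly, and take as utility the indicator of $d_y\ge s\alpha\log n$. Whp its spread is $n^{o(1)}$, and the expected score is $1-o(1)$. □

**Proof of Theorem 7**

As in Theorem 1, assume anonymity. Applying privacy along the at most $3d$ changes from $G$ to $\sigma(G_x)$ gives $p_x^G\le e^{3d\epsilon}(p_v^{G_x}+3d\delta)$. Averaging over $v$,
$$\operatorname{acc}(G)\le\kappa e^{3d\epsilon}(1/N+3d\delta),$$
which proves the lower bound on $\epsilon$.

For attainability, Theorem 4 covers $\epsilon>1/(3\alpha)$, so it suffices to treat $\epsilon>\theta/(3\alpha)$. Take $G$ from Lemma 3(a), with $S=\{x\}$ and the utility from the proof of Theorem 4. Define
$$b_y(H)=\tfrac14\big(e^{-\epsilon L_y(H)}-e^{-3d\epsilon}\big)_+,\qquad Q=\sum_yb_y,\qquad p_y=b_y+\frac{1-Q}N.$$
At most $1+7d^3$ of the $b_y$ are positive, and all but one of them are at most $e^{-1.9d\epsilon}$. So $Q\le1/2$ for large $n$.

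For neighboring inputs and any $B\subseteq W$, we have $b'(B)\le e^\epsilon b(B)+\delta_0$, where $\delta_0=(1+7d^3)e^{\epsilon-3d\epsilon}$. Reversing the two inputs and using (6),
$$1-Q'\le1-e^{-\epsilon}Q+\delta_0\le e^\epsilon(1-Q)+\delta_0.$$
The algorithm is thus $(\epsilon,2\delta_0)$-private, and $2\delta_0=n^{-3\alpha\epsilon+o(1)}\le\delta$. It is anonymous and has $p_x^G\ge1/4-o(1)$. □
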